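# POLYNOMIAL RATES FOR ESTIMATING A CHAOTIC MAP FROM A NOISY ORBIT

Claude

*Autonomous unpublished manuscript*

An unknown map is to be estimated from one orbit, every point of which is observed with additive error. When the errors are normal, the orbit cannot be recovered, and errors-in-variables regression gives only logarithmic rates. We show that a uniformly hyperbolic map and its invariant measure can nevertheless be estimated at a polynomial rate. The error distribution is unknown, and is required only to have zero mean and finite variance. The estimator uses two interlaced subseries as regressor and instrument, and inverts an estimated operator by a ridge method. When the error variance is at most $\sigma^2$, with $\sigma\ge1$, the exponent of the minimax rate is shown to be of exact order $1/\log 3\sigma$.

**1. Introduction.** A time series $Y_1,\dots,Y_n$ in $\mathbb R^d$ is generated by

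$$Y_t=\xi_t+U_t,\qquad \xi_{t+1}=g(\xi_t),\tag{1.1}$$

where the states $\xi_t$ are hidden, the errors $U_t$ are independent and identically distributed with zero mean, and the map $g$ is the object of interest. No parametric form is assumed for $g$ or for the error distribution.

This is the usual description of a chaotic experiment recorded by an imperfect sensor. Regressing $Y_{t+1}$ on $Y_t$ is inconsistent, because the regressor is measured with error [9]. Two remedies suggest themselves, and each meets a known obstacle. One could first remove the noise from the orbit. However, for Axiom A systems with homoclinic pairs and normal errors, no method recovers even one state consistently, however small the variance [10]. Alternatively, one could apply errors-in-variables regression to the pairs $(Y_t,Y_{t+1})$. With independent pairs and normal errors, the best rate is then a power of $1/\log n$, even if the variance is known [3]. It is natural to ask whether a chaotic map can be estimated any faster.

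We show that it can. Let $\mu$ be the invariant distribution of the states, and let $R_n$ be the minimax risk for the loss $\int|\tilde g-g|\,d\mu$, over a class of uniformly hyperbolic Lipschitz maps and all centered error laws with variance at most $\sigma^2$. For every $\sigma\ge1$,

$$\tfrac1{32}\,n^{-\log 3/\log 3\sigma}\le R_n=O\big(n^{-b/\log 3\sigma}\big),\tag{1.2}$$

where $b>0$ does not depend on $\sigma$.

The map $x\mapsto2x \pmod 1$ indicates why this is possible. If $k<2^m$, then $e^{2\pi ik\xi_0}$ is a product of at most $m$ of the variables $e^{2\pi i\xi_t}$. Correcting each factor for noise multiplies the variance by a constant. Frequency $k$ therefore costs a power of $k$, rather than the factor $e^{ck^2}$ of normal deconvolution. For a general hyperbolic map there is no such formula, but we prove that a comparable expansion exists.

That expansion depends on $g$ and on the error law, so it has to be learned from the data. For this we use the idea that Hall and Horowitz [7] developed for instrumental regression. The unknown function is characterized by an equation of the first kind,

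$$Tq=e,\tag{1.3}$$

both sides are estimated, and the estimated operator is inverted with a ridge. In our setting the regressor and the instrument are built from two disjoint subseries, each of length of order $\log n$.

Earlier work on (1.1) is reviewed by McGoff, Mukherjee and Pillai [13]. Guerre and Maës [6] found optimal rates when there are no errors. Lalley [10] and Lalley and Nobel [11] recovered the orbit when the errors are bounded and sufficiently small. McGoff, Mukherjee, Nobel and Pillai [12] proved consistency of maximum likelihood, and McGoff and Nobel [14] studied least squares for families with zero entropy. Steinwart and Anghel [18] proved consistency for the best forecast from noisy inputs, which is a different target from $g$. Gassiat, Le Corff and Lehéricy [4, 5] showed that dependence in a signal can identify an unknown error law, and studied consistent estimation and logarithmic rates. We know of no earlier polynomial rate for nonparametric estimation of a chaotic map under normal errors, even of known variance.

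Several other ideas are borrowed. Lagged observations are classical instruments in linear system identification [17]. The operators in (1.3) are of the type diagonalized by Hu and Schennach [8], and $q$ is a bridge function in the sense of [15]. Our Lemma 5.1 adapts the identification argument of [4, 5]. The induction in Lemma 5.2 is modeled on Dobrushin's treatment of cluster expansions [2], and the lower bound uses comparison with erasure channels, as in [16].

We treat first the case where every coordinate of the state is measured. The case of a single measured coordinate is then reduced to it.

**2. Model and estimator in the fully observed case.**

2.1. *Model.* Let $\Lambda$ be an unknown compact subset of the closed unit ball $\mathbb B$ of $\mathbb R^d$, and let $g:\Lambda\to\Lambda$ have Lipschitz constant at most $C$. The map need not be invertible. An *orbit* is a sequence $(x_t)_{t\in\mathbb Z}$ in $\Lambda$ with $x_{t+1}=g(x_t)$. We take $\xi=(\xi_t)$ to be a stationary random orbit, and write $\mu$ and $\nu$ for the laws of $\xi_0$ and $(\xi_0,\xi_1)$.

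Hyperbolicity enters only through the following condition, in which $\lambda<1$. For any two orbits and any $m\ge0$,

$$\max_{|t|\le m}|x_t-x_t'|\le 1/C\quad\text{implies}\quad|x_0-x_0'|\le C\lambda^m.\tag{2.1}$$

For suitable constants, (2.1) holds for smooth expanding maps, for Anosov diffeomorphisms and on the basic sets of Axiom A diffeomorphisms [1].

Let $\mathcal N$ be the set of pairs $(\mu',g')$ in which $\mu'$ is a distribution on $\mathbb B$ and $g':\mathbb B\to\mathbb B$ is $C$-Lipschitz. Each pair determines the law $\nu'$ of $(x,g'(x))$, with $x\sim\mu'$. The set $\mathcal N$ is compact under weak and uniform convergence. It contains $(\mu,g)$ once $g$ is extended by Kirszbraun's theorem and projected onto $\mathbb B$.

We write $\|\psi\|$ for the sum of the supremum of $|\psi|$ and the Lipschitz constant of $\psi$. The letter $K$ denotes constants that depend only on $C$, $\lambda$ and $d$.

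2.2. *Construction of the instruments.* Put $\epsilon=\lambda^4(1-\lambda)^2/(4C)$. Let $\chi_1,\dots,\chi_J$ be a smooth partition of unity on $\mathbb B$ whose supports have diameter at most $C^{-4}$.

Choose real polynomials, of degree at most $L$ and summing to 1, that approximate the functions $(1-\epsilon)\chi_r+\epsilon/J$ to within $\epsilon/(8J)$ in the norm $\|\cdot\|$ on $\mathbb B$. In them, replace each coordinate $x_j$ by $\sin(\kappa x_j)/\kappa$, where $\kappa=\kappa_0/\sigma$ and $\kappa_0\le1/L$ is small. This produces trigonometric polynomials $p_r^0(x)=\sum_{k\in\mathcal F}c_{rk}e^{ik\cdot x}$ with

$$\sum_rp^0_r\equiv1,\qquad\|p_r^0-(1-\epsilon)\chi_r-\epsilon/J\|\le\frac{\epsilon}{4J},\qquad\sum_{r,k}|c_{rk}|\le K\sigma^L.\tag{2.2}$$

Here $\mathcal F=\{\kappa l:l\in\mathbb Z^d,\ \sum_j|l_j|\le L\}$, so $|k|\le1/\sigma$ on $\mathcal F$. The numbers $J$, $L$ and $\kappa_0$ depend only on $C$, $\lambda$ and $d$.

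Let $\mathcal U$ be the weakly compact set of laws on $\mathbb R^d$ with zero mean and second moment at most $\sigma^2$. Their characteristic functions have modulus at least $\frac12$ for $|k|\le1/\sigma$. Denote the characteristic functions of $U_0$ and $\nu$ by $\varphi$ and $\Phi$. Then $(Y_0,Y_1)$ has characteristic function $\Phi(k,l)\varphi(k)\varphi(l)$. Fit a function of this form to the empirical characteristic function of the pairs $(Y_t,Y_{t+1})$, by minimizing over $\mathcal N\times\mathcal U$ the $L_2$ distance on $\{|k|,|l|\le1/\sigma\}$. Call the resulting pilot estimator $\tilde\varphi$. Here and below, minimizers are selected measurably. Define

$$h_r(y)=\sum_{k\in\mathcal F}\frac{c_{rk}}{\tilde\varphi(k)}e^{ik\cdot y},\qquad p_r(x)=E\,h_r(x+U_0)=\sum_{k\in\mathcal F}\frac{\varphi(k)}{\tilde\varphi(k)}c_{rk}e^{ik\cdot x}.$$

In expectations of expressions involving the $h_r$, the function $\tilde\varphi$ is held fixed. Both families are real and sum to 1. By (2.2), if $\max_{\mathcal F}|\tilde\varphi-\varphi|$ is less than a certain positive constant, depending on $\sigma$, then on $\mathbb B$

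$$p_r=(1-\epsilon)\chi_r+\epsilon\pi_r,\qquad\pi_r\ge\frac1{2J},\qquad\sum_r\pi_r=1,\qquad\sum_r|\pi_r(x)-\pi_r(x')|\le|x-x'|.\tag{2.3}$$

Only (2.3) is required of the pilot, so its rate of convergence plays no role.

Given $m\ge1$, define vectors $W_t$ and $X_t$, indexed by words $\alpha=(\alpha_{-m},\dots,\alpha_m)\in\{1,\dots,J\}^{2m+1}$, by

$$W_t(\alpha)=\prod_{|j|\le m}h_{\alpha_j}(Y_{t+4j+2}),\qquad X_t(\alpha)=\prod_{|j|\le m}h_{\alpha_j}(Y_{t+4j+3}).$$

These are the instrument and the regressor. They involve disjoint sets of observations, and neither involves $Y_t$ or $Y_{t+1}$. Their conditional means given $\xi$, denoted by $\bar W_t$ and $\bar X_t$, are obtained on replacing each $h_r(Y_s)$ by $p_r(\xi_s)$. Under (2.3), $\bar W_t$ and $\bar X_t$ are probability vectors.

2.3. *Ridge estimator.* Let $\omega$ be a unit vector in $\mathbb R^{2d}$, and put $V_t=\omega\cdot(\xi_t,\xi_{t+1})$ and $Z_t=\omega\cdot(Y_t,Y_{t+1})$. Given $0<\eta\le1$, let $\Gamma$ be the contour of complex points at distance $\eta$ from $[-2,2]$. For $\zeta\in\Gamma$ we shall estimate the Stieltjes transform

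$$S_\nu(\omega,\zeta)=E\{(V_0-\zeta)^{-1}\}.$$

Put $e_W=E(W_0)$, $e_X=E(X_0)$ and $T=E\{(Z_0-\zeta)W_0X_0'\}$. Conditional independence of the observations given $\xi$ shows that, for every complex vector $q$,

$$Tq-e_W=E\{\bar W_0\,\Delta(q)\},\qquad\Delta(q)=(V_0-\zeta)\bar X_0'q-1.\tag{2.4}$$

Thus, if $\bar X_0'q$ equals $(V_0-\zeta)^{-1}$, then $q$ solves $Tq=e_W$, and $S_\nu(\omega,\zeta)=e_X'q$. This is equation (1.3).

Let $\widehat T$, $\hat e_W$ and $\hat e_X$ be the corresponding averages over $4m\le t\le n-4m-3$. Put $\widehat D_W=\operatorname{diag}(\hat e_W)$ and $\widehat D_X=\operatorname{diag}(\hat e_X)$. With ridge parameter $a_n>0$, and with $*$ denoting the conjugate transpose, define

$$\hat q=\big(\widehat T^*\widehat D_W^{-1}\widehat T+a_n\widehat D_X\big)^{-1}\widehat T^*\widehat D_W^{-1}\hat e_W,\qquad\widehat S(\omega,\zeta)=\hat e_X'\hat q.$$

If some component of $\hat e_W$ or $\hat e_X$ is not positive, take $\widehat S=0$. Our estimator $(\hat\mu,\hat g)$, with associated law $\hat\nu$, is the element of $\mathcal N$ that minimizes $\sup_{\omega}\sup_{\zeta\in\Gamma}|S_{\nu'}-\widehat S|$.

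**3. Model and estimator in the partially observed case.** Often only one function of the state is recorded. Suppose $\theta_{t+1}=G(\theta_t)$ on a compact manifold, and that we observe $s_t+u_t$, where $s_t=H(\theta_t)$ is scalar. The $u_t$ are independent and identically distributed, independent of the orbit, and have zero mean and finite variance. Assume that

$$\Psi=(H,H\circ G,\dots,H\circ G^{d-1})\ \text{ is a }C^1\text{ embedding}.\tag{3.1}$$

Takens [19] showed that (3.1) holds for generic smooth pairs $(G,H)$, with $G$ a diffeomorphism, if $d$ exceeds twice the dimension of the manifold.

Group the series into nonoverlapping blocks $\xi_t=(s_{dt},\dots,s_{dt+d-1})$, and choose the scale so that these lie in $\mathbb B$. The blocks obey (1.1) with $g=\Psi\circ G^d\circ\Psi^{-1}$. The first component of $g$ is the law of motion $s_{t+d}=g_1(s_t,\dots,s_{t+d-1})$. We estimate it by the first component $\hat g_1$ of $\hat g$.

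**4. Theoretical properties.**

4.1. *Fully observed case.* Fix $C\ge9$, $\frac13\le\lambda<1$ and $\sigma\ge1$. These restrictions lose no generality, since increasing any of the three constants weakens the conditions below. Let $\mathcal G=\mathcal G(C,\lambda,\sigma)$ be the class of models satisfying A.1–A.3. Condition A.4 specifies the tuning parameters.

A.1. The map $g$ is $C$-Lipschitz on a compact set $\Lambda\subset\mathbb B$ and satisfies (2.1), and $\xi$ is a stationary random orbit.

A.2. For every Lipschitz function $\psi$ on $\Lambda$ and every $N\ge1$, the variance of $N^{-1}\sum_{t=1}^N\psi(\xi_t)$ is at most $C\|\psi\|^2/N$.

A.3. The $U_t$ are independent and identically distributed, independent of $\xi$, with $E(U_0)=0$ and $E|U_0|^2\le\sigma^2$.

A.4. For a constant $\gamma>0$, $m=\lfloor\gamma\log n/\log3\sigma\rfloor$, $a_n=\lambda^{2m}$ and $\eta=\lambda^{m/(2d+5)}$.

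Condition A.2 follows from summable decay of correlations. The measure $\mu$ may be singular, and the errors may be discrete, asymmetric or supersmooth. Let $\rho$ denote the Wasserstein distance of order 1.

THEOREM 4.1. *There exists $\gamma_0>0$, depending only on $C$, $\lambda$ and $d$, such that if $\gamma\le\gamma_0$ and $b=\gamma\log(1/\lambda)/(2d+5)$, then*

$$\sup_{\mathcal G}E\Big\{\rho(\hat\nu,\nu)+\int|\hat g-g|\,d\mu\Big\}=O\big(n^{-b/\log3\sigma}\big).$$

In particular, the invariant measure can be deconvolved at a polynomial rate. The constant implied by the $O$ depends on $\sigma$. It is not explicit, because our analysis of the pilot uses compactness.

4.2. *Partially observed case.* The next result is stated for the standard model of uniformly hyperbolic chaos. It includes the SRB measure of a mixing Axiom A attractor.

THEOREM 4.2. *Let $G$ be a $C^2$ Axiom A diffeomorphism, and let $(\theta_t)$ be stationary under the equilibrium state of a Hölder potential on a topologically mixing basic set. Assume (3.1). Then the block model of Section 3 belongs to $\mathcal G(C,\lambda,\sigma)$ for some $C$, $\lambda$ and $\sigma$. If $\hat g$ is computed with any such constants and with $\gamma\le\gamma_0$, then for some $b'>0$,*

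$$E\sup_{x\in\Lambda}|\hat g_1(x)-g_1(x)|=O(n^{-b'}).$$

4.3. *Optimality.* The dependence of the exponent on $\sigma$ in Theorem 4.1 cannot be improved. Below, $\tilde g$ ranges over all estimators based on $Y_1,\dots,Y_n$.

THEOREM 4.3. *For all $n\ge1$,*

$$\inf_{\tilde g}\sup_{\mathcal G}E\int|\tilde g-g|\,d\mu\ \ge\ \tfrac1{32}\,n^{-\log3/\log3\sigma}.$$

*The bound holds even if $\Lambda$ and $\mu$ are known and the errors have a known normal distribution.*

Theorems 4.1 and 4.3 give (1.2). They determine the minimax exponent up to a factor that does not depend on $\sigma$. We do not determine that factor.

**5. Technical arguments.**

5.1. *Proof of Theorem* 4.1. We use two lemmas, proved in Sections 5.2 and 5.3. The second is the expansion promised in Section 1. It says that every Lipschitz function is, up to an exponentially small error, the conditional mean of a combination of the instruments with bounded coefficients.

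LEMMA 5.1. *For each $\delta>0$, $\sup_{\mathcal G}P\{\sup_{|k|\le1/\sigma}|\tilde\varphi(k)-\varphi(k)|>\delta\}=O(n^{-1})$.*

LEMMA 5.2. *Assume A.1 and (2.3), and let $c\in\{2,3\}$ and $m\ge1$. For each Lipschitz function $\psi:\Lambda\to\mathbb C$ there is a vector $q$ with $\max_\alpha|q(\alpha)|\le K\|\psi\|$ such that, for every orbit $x$,*

$$\Big|\sum_\alpha q(\alpha)\prod_{|j|\le m}p_{\alpha_j}(x_{4j+c})-\psi(x_0)\Big|\le K\lambda^m\|\psi\|.$$

First we bound sampling errors. Consider variables

$$f_t=Q_t\exp\Big(i\sum_{s=-4m}^{4m+3}k_s\cdot Y_{t+s}\Big),\qquad|k_s|\le1,$$

where either $Q_t=1$, or $Q_t$ is a coordinate of $(Y_t,Y_{t+1})$ and $k_0=k_1=0$. Given $\xi$, the variables $f_t$ and $f_{t'}$ are independent when $|t-t'|>8m+3$, and they have second moments at most $2\sigma^2$. Also, $E(f_t|\xi)$ is a function of $\xi_{t-4m}$ with norm at most $K^{m+1}$. Apply A.2 to that function. If $\bar f$ is an average of $f_t$ over at least $n/2$ consecutive indices, we obtain, for all $m\ge0$,

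$$E|\bar f-Ef_0|^2\le\sigma^2K^{m+1}/n.\tag{5.1}$$

From now on $n$ is large, so that $m\ge1$. Let $\mathcal E$ be the event that (2.3) holds and that $|\bar f-Ef_0|\le n^{-1/4}$ for all the above variables having every $k_s$ in $\mathcal F$. There are at most $K^m$ such variables. By Lemma 5.1, (5.1) and Chebyshev's inequality, if $\gamma_0$ is small enough then

$$\sup_{\mathcal G}P(\mathcal E^c)=O(n^{-1}+K^mn^{-1/2})=O(n^{-1/4}).\tag{5.2}$$

All the following bounds hold on $\mathcal E$, uniformly in $\omega$ and $\zeta$. The entries of $\widehat T$, $\hat e_W$ and $\hat e_X$ are linear combinations of the averages $\bar f$. By (2.2) and the bound $|\tilde\varphi|\ge\frac12$, the absolute errors of all these entries sum to at most $\delta_n=K(K\sigma^L)^{4m+2}n^{-1/4}$. This holds whatever the value of the pilot. By (2.3), each component of $e_W$ and $e_X$ is at least $\vartheta=(\epsilon/2J)^{2m+1}$. Since

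$$\delta_n/(\vartheta\lambda^m)\le(3\sigma)^{Km}n^{-1/4},$$

we may choose $\gamma_0$, independently of $\sigma$, so that $\delta_n/\vartheta\le\lambda^m/2$ for large $n$.

Define

$$|q|_X^2=\sum_\alpha e_X(\alpha)|q(\alpha)|^2,\qquad|y|_\circ^2=\sum_\alpha|y(\alpha)|^2/e_W(\alpha),$$

and define $|q|_W$ in the same way as $|q|_X$. The bounds just obtained give

$$|(\widehat T-T)q|_\circ\le\lambda^m|q|_X,\qquad|\hat e_W-e_W|_\circ\le\lambda^m,\qquad|(\hat e_X-e_X)'q|\le\lambda^m|q|_X.\tag{5.3}$$

They also show that replacing $e_W$ and $e_X$ by their estimators changes these norms by a factor of at most 2. Since $\bar W_0$ and $\bar X_0$ are probability vectors, Jensen's inequality, (2.4) and the Cauchy–Schwarz inequality give

$$E|\bar X_0'q|^2\le|q|_X^2,\qquad|Tq-e_W|_\circ^2\le E|\Delta(q)|^2.\tag{5.4}$$

Next we bound the error of $\widehat S$. As a function of $\xi_0$, the variable $(V_0-\zeta)^{-1}$ has norm at most $K\eta^{-2}$. Lemma 5.2, with $c=3$ and then $c=2$, provides vectors $q_X$ and $q_W$ such that

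$$\begin{gathered}|q_X|_X+|q_W|_W\le K\eta^{-2},\\ |\bar X_0'q_X-(V_0-\zeta)^{-1}|+|\bar W_0'q_W-(V_0-\zeta)^{-1}|\le K\eta^{-2}\lambda^m.\end{gathered}\tag{5.5}$$

Hence $|\Delta(q_X)|\le K\eta^{-2}\lambda^m$, and by (5.3) and (5.4), $|\widehat Tq_X-\hat e_W|_\circ\le K\eta^{-2}\lambda^m$.

The vector $\hat q$ minimizes the version of $|\widehat Tq-\hat e_W|_\circ^2+\lambda^{2m}|q|_X^2$ in which the weights are estimated. Comparing $\hat q$ with $q_X$, and using (5.3) and (5.4) again, we find that

$$|\hat q|_X\le K\eta^{-2},\qquad|T\hat q-e_W|_\circ\le K\eta^{-2}\lambda^m,\qquad E|\Delta(\hat q)|\le K\eta^{-2}.\tag{5.6}$$

In expectations such as the last, $\hat q$ is held fixed. By (2.4),

$$\begin{aligned}e_X'\hat q-S_\nu&=E\{\Delta(\hat q)(V_0-\zeta)^{-1}\}\\&=q_W'(T\hat q-e_W)+E\big[\Delta(\hat q)\{(V_0-\zeta)^{-1}-\bar W_0'q_W\}\big].\end{aligned}$$

By (5.5) and (5.6), both terms are bounded by $K\eta^{-4}\lambda^m$. In view of (5.3), the same bound applies to $\widehat S-S_\nu$. The definition of $\hat\nu$ therefore gives

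$$\sup_\omega\sup_{\zeta\in\Gamma}|S_{\hat\nu}-S_\nu|\le K\eta^{-4}\lambda^m.\tag{5.7}$$

It remains to pass from (5.7) to the stated losses. For $0\le\tau\le1/\eta$, Cauchy's formula gives

$$\Phi(\tau\omega)=-\frac1{2\pi i}\oint_\Gamma e^{i\tau\zeta}S_\nu(\omega,\zeta)\,d\zeta,$$

and likewise for $\hat\nu$. The exponential is uniformly bounded on $\Gamma$. So the characteristic functions of $\hat\nu$ and $\nu$ differ by at most $K\eta^{-4}\lambda^m$ on the ball of radius $1/\eta$.

Let $\psi$ be 1-Lipschitz on $\mathbb B^2$, with $\psi(0)=0$. Extend it to a function on $\mathbb R^{2d}$ with norm at most $K$ and support in a fixed ball. Convolve this function, at scale $\eta$, with a Schwartz kernel that has integral 1 and whose Fourier transform is supported in the unit ball. The function changes by at most $K\eta$. The Fourier transform of the result is supported in the ball of radius $1/\eta$ and has $L_1$ norm at most $K\eta^{-2d}$. Consequently,

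$$\rho(\hat\nu,\nu)\le K(\eta+\eta^{-2d-4}\lambda^m)\le K\eta\le Kn^{-b/\log3\sigma}.$$

The function $|y-\hat g(x)|$ is $(1+C)$-Lipschitz and vanishes $\hat\nu$-almost everywhere. Its integral with respect to $\nu$ is $\int|\hat g-g|\,d\mu$, which is therefore at most $(1+C)\rho(\hat\nu,\nu)$. Both losses are bounded on $\mathcal E^c$. The theorem now follows from (5.2), on reducing $\gamma_0$ if necessary so that $b\le\frac14$.

5.2. *Proof of Lemma* 5.1. Suppose two elements of $\mathcal N\times\mathcal U$ satisfy

$$\Phi_1(k,l)\varphi_1(k)\varphi_1(l)=\Phi_2(k,l)\varphi_2(k)\varphi_2(l),\qquad|k|,|l|\le1/\sigma.\tag{5.8}$$

We claim that $\varphi_1=\varphi_2$ for $|k|\le1/\sigma$. Use the cases $k=0$ and $l=0$ of (5.8) to eliminate the $\varphi_j$, which do not vanish. This yields

$$\Phi_1(k,l)\Phi_2(k,0)\Phi_2(0,l)=\Phi_2(k,l)\Phi_1(k,0)\Phi_1(0,l).\tag{5.9}$$

The $\Phi_j$ are entire, so (5.9) holds throughout $\mathbb C^{2d}$.

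Fix a unit vector $v\in\mathbb R^d$ and put $F_j(z)=\Phi_j(0,zv)$. For any $z_0\in\mathbb C$, the function $\Phi_j(\cdot,z_0v)$ is the Fourier transform of the nonzero measure $\exp\{iz_0v\cdot g_j(x)\}\mu_j(dx)$. Hence there is a $k$ at which none of the four functions $\Phi_j(\cdot,z_0v)$ and $\Phi_j(\cdot,0)$ vanishes. By (5.9), $F_2/F_1$ is then holomorphic and nonzero at $z_0$.

Thus $F_1$ and $F_2$ have the same zeros, with the same multiplicities. Both are of exponential type and equal 1 at the origin, so Hadamard's theorem gives $F_2(z)=e^{wz}F_1(z)$ for a constant $w$. Taking $k=0$ in (5.8), we deduce that $\varphi_1(zv)=e^{wz}\varphi_2(zv)$ for real $|z|\le1/\sigma$. Both error laws have zero mean, so $w=0$. This proves the claim.

By the claim and compactness of $\mathcal N\times\mathcal U$, for each $\delta>0$ there is a $\delta'>0$ with the following property. If the two sides of (5.8) are within $\delta'$ in $L_2$, then $|\varphi_1-\varphi_2|\le\delta$ for $|k|\le1/\sigma$. The fitted characteristic function is at most twice as far from the true one as the empirical characteristic function is. By (5.1) with $m=0$, the latter distance has mean square $O(n^{-1})$. Markov's inequality completes the proof.

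5.3. *Proof of Lemma* 5.2. Fix an orbit $x$ and write $z_j=x_{4j+c}$. Introduce labels $(\alpha_j,\beta_j)$, independent for different $j\in\mathbb Z$, as follows. Let $\beta_j=r$ with probability $\chi_r(z_j)$. With probability $1-\epsilon$ put $\alpha_j=\beta_j$, and otherwise draw $\alpha_j$ independently from $\pi(z_j)$. By (2.3), $\alpha_j$ has distribution $p(z_j)$. Write $E_x$ for expectation over the labels, and $\alpha=(\alpha_j)_{|j|\le m}$. We have to approximate $\psi(x_0)$ by $E_xq(\alpha)$. The plan is to expand $\psi$ in the labels $\beta_j$, and then to remove those labels one at a time.

Put $I(j,\ell)=\{j-\ell,\dots,j+\ell\}$. Call an orbit compatible with a word $(\beta_s)_{s\in I(j,\ell)}$ if $\chi_{\beta_s}(z_s)>0$ for each $s\in I(j,\ell)$. Two orbits compatible with the same word are within $C^{-4}$ at each of these sampling times. By the Lipschitz property, they are within $1/C$ at all intermediate times. So, by (2.1), their values of $z_j$ differ by at most $C\lambda^{4\ell}$.

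Let $f$ be a function on $\Lambda$, with values in a normed space, whose supremum and Lipschitz constant are at most 1. For each word that has a compatible orbit, choose one, and let $f_\ell$ be the value of $f(z_j)$ on it. Put $D_0=f_0$ and $D_\ell=f_\ell-f_{\ell-1}$, with $D_\ell=0$ on all other words. Then, for every orbit and with probability 1,

$$f(z_j)=\sum_{\ell\ge0}D_\ell,\qquad|D_\ell|\le K_0\lambda^{4\ell},\qquad K_0=C\lambda^{-4},\tag{5.10}$$

where $D_\ell$ is a function only of the labels $\beta_s$ with $s\in I(j,\ell)$. By (2.3), this applies to $f=\pi$, with the $\ell_1$ norm.

For bounded functions $u$ on the set of orbits, define the seminorm

$$\|u\|_\star=\inf_q\Big\{\max_\alpha|q(\alpha)|+\lambda^{-m}\sup_x|u(x)-E_xq(\alpha)|\Big\}.$$

Taking $q=0$ shows that $\|u\|_\star\le\lambda^{-m}\sup|u|$. For $A\subset\{-m,\dots,m\}$, let $M(A)$ be the supremum of $\|u\|_\star$ over all functions $u(x)=E_xF(\alpha,\beta_A)$ with $|F|\le1$, where $\beta_A=(\beta_s)_{s\in A}$. Then $M(A)$ is finite and $M(\varnothing)\le1$. We claim that

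$$M(A)\le w(A)\equiv\lambda^{-\#A-\max_{s\in A}|s|},\qquad w(\varnothing)=1.\tag{5.11}$$

Let $j\in A$, and display only the arguments of $F$ that have index $j$. Write

$$F(\alpha_j,\beta_j)=F(\alpha_j,\alpha_j)+\{F(\alpha_j,\beta_j)-F(\alpha_j,\alpha_j)\}.$$

The first term does not involve $\beta_j$. The expectation of the second over $\alpha_j$, given all the other labels, equals

$$\epsilon\sum_r\pi_r(z_j)\{F(r,\beta_j)-F(r,r)\}.$$

Expand $\pi(z_j)$ by (5.10). The $\ell$th term that results is bounded by $2\epsilon K_0\lambda^{4\ell}$, and depends only on $\alpha$ and $\beta_{A\cup I(j,\ell)}$. For $\ell>m-|j|$ we use the bound $\|u\|_\star\le\lambda^{-m}\sup|u|$. Therefore

$$\begin{aligned}M(A)\le M(A\setminus\{j\})&+2\epsilon K_0\sum_{\ell\le m-|j|}\lambda^{4\ell}M\{A\cup I(j,\ell)\}\\&+2\epsilon K_0\lambda^{-m}\sum_{\ell>m-|j|}\lambda^{4\ell}.\end{aligned}\tag{5.12}$$

Now,

$$w(A\setminus\{j\})\le\lambda w(A),\qquad w\{A\cup I(j,\ell)\}\le\lambda^{-3\ell}w(A),$$

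$$\lambda^{-m}\sum_{\ell>m-|j|}\lambda^{4\ell}\le\frac{\lambda^{-|j|}}{1-\lambda}\le\frac{w(A)}{1-\lambda},$$

and our choice of $\epsilon$ gives $2\epsilon K_0/(1-\lambda)=(1-\lambda)/2$. Put $M^*=\max_AM(A)/w(A)$. Dividing (5.12) by $w(A)$, we obtain

$$M^*\le\max\big\{1,\ \lambda M^*+\tfrac12(1-\lambda)(M^*+1)\big\}.$$

Since $M^*$ is finite, this forces $M^*\le1$, which is (5.11).

Finally, $\psi(x_0)=(\psi\circ g^{4-c})(z_{-1})$ and $\|\psi\circ g^{4-c}\|\le C^2\|\psi\|$. Apply (5.10) with $j=-1$ and take expectations. For $\ell<m$ use (5.11), noting that $w\{I(-1,\ell)\}=\lambda^{-3\ell-2}$. We find that the function $x\mapsto\psi(x_0)$ has seminorm at most

$$C^2K_0\|\psi\|\Big(\sum_{\ell<m}\lambda^{\ell-2}+\lambda^{-m}\sum_{\ell\ge m}\lambda^{4\ell}\Big)\le K\|\psi\|.$$

This is the assertion of the lemma.

5.4. *Proof of Theorem* 4.2. We use three standard facts [1, Chapters 1, 3 and 4].

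(i) On a basic set, orbits that remain sufficiently close for $|t|\le m$ are exponentially close, in $m$, at time 0.

(ii) On a mixing basic set, the equilibrium state of a Hölder potential has exponentially decaying correlations for Lipschitz functions, with constants proportional to the product of their norms.

(iii) That state is the image, under a Hölder coding onto the basic set, of a Gibbs measure that gives every admissible cylinder of length $\ell$ mass at least $c_0^\ell$, for some $c_0>0$.

By (3.1), $\Psi$ is bi-Lipschitz. Since $G$ is Lipschitz, (i) implies (2.1) for $g$. Fact (ii) implies A.2, and A.3 is immediate. So Theorem 4.1 applies.

A ball of radius $\delta\le\frac12$ centered in $\Lambda$ contains the image of a cylinder of length $O\{\log(1/\delta)\}$. By (iii), its $\mu$-measure is at least $\delta^D$, for some $D>0$. Let $\delta_0=\sup_\Lambda|\hat g-g|$. Both maps are $C$-Lipschitz, so $|\hat g-g|\ge\delta_0/2$ on the part of $\Lambda$ within distance $\delta_0/(4C)$ of a maximizing point. Hence $\int|\hat g-g|\,d\mu$ is at least a constant multiple of $\delta_0^{D+1}$. The result follows from Theorem 4.1 and Jensen's inequality.

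5.5. *Proof of Theorem* 4.3. It suffices to treat $d=1$, since the remaining coordinates of the states and errors may be set to zero. Let the errors be $N(0,\sigma^2)$. Take

$$\Lambda=\Big\{\tfrac12\sum_{j\ge0}3^{-j}c_j:\ c_j=\pm1\Big\},$$

and let $\mu$ make the digits $c_j$ independent and symmetric. If the digits of two points first differ at position $j$, their distance lies between $\frac123^{-j}$ and $\frac323^{-j}$.

Put $N=\lceil\log4n/\log3\sigma\rceil$. Let the $B_t$ be independent symmetric signs, and write $\Pi_t=B_tB_{t+1}\cdots B_{t+N}$. For $s=\pm1$ define

$$\xi_t=\tfrac12\sum_{j\ge0,\,j\ne N}3^{-j}B_{t+j}+\tfrac12\,s\,3^{-N}\Pi_t.\tag{5.13}$$

The correspondence between $(B_{t+j})_{j\ge0}$ and the digits of $\xi_t$ is a bijection. It preserves both the uniform measure and the position of first disagreement. So $\xi_t$ has law $\mu$, and $\xi_{t+1}=g_s(\xi_t)$ for a map $g_s$ with Lipschitz constant at most 9.

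Two orbits that are less than $\frac12$ apart for $0\le t\le m$ share $B_0,\dots,B_m$, and this gives (2.1). Moreover, $\xi_0$ is within $\frac323^{-t}$ of a function of $B_0,\dots,B_{t-1}$, and those signs are independent of $\xi_t$. Hence $|\operatorname{cov}\{\psi(\xi_0),\psi(\xi_t)\}|\le3^{1-t}\|\psi\|^2$, which gives A.2. Both models therefore belong to $\mathcal G$.

If $x$ has digits $c_j$, then digit $N-1$ of $g_s(x)$ equals $s\,c_0\cdots c_N$. The earlier digits do not depend on $s$. Consequently

$$|g_{+1}(x)-g_{-1}(x)|\ge\tfrac123^{1-N}\qquad\text{for all }x\in\Lambda.\tag{5.14}$$

To bound the total variation distance between the two laws of the data, we pass twice to a more informative experiment. First, suppose we observe

$$B_t+\sigma\varepsilon_t\quad(t\ge1),\qquad s\Pi_t+3^N\sigma\varepsilon_t'\quad(1\le t\le n),$$

where the $\varepsilon_t$ and $\varepsilon'_t$ are independent standard normal variables. Substituting these observations for $B_t$ and $s\Pi_t$ in (5.13) gives $\xi_t$ plus independent Gaussian noise. Its covariance matrix is bounded above by $(\frac9{16}+\frac14)\sigma^2I$. By adding further Gaussian noise we can therefore reproduce $Y_1,\dots,Y_n$ without knowing $s$.

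Second, the laws $N(\pm1,\tau^2)$ are within $1/\tau$ in total variation. A sign observed with $N(0,\tau^2)$ error can thus be simulated from an experiment that reveals the sign with probability $1/\tau$ and otherwise erases it. So we may suppose that each $B_t$ is revealed with probability $p=1/\sigma$, and each $s\Pi_t$ with probability $p'=3^{-N}/\sigma$, all independently.

Condition on the sets of revealed indices. The two models give the same law if some set of unrevealed signs can be flipped so as to reverse every revealed product. This is a linear system over the field with two elements. It is solvable unless there is a set $A$ of revealed products, with $\#A$ odd, such that every sign occurring an odd number of times in $\prod_{t\in A}\Pi_t$ is revealed.

Split such a set wherever consecutive elements differ by more than $N$. The pieces involve disjoint sets of signs, and one piece has odd size. We may therefore assume that consecutive elements of $A$ differ by at most $N$. There are at most $nN^{k-1}$ such sets of size $k$.

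Each $\Pi_t$ contains exactly one index from each residue class modulo $N+1$. Since $\#A$ is odd, each class contains an index that occurs an odd number of times. Hence at least $N+1$ specified signs must be revealed. As $Np'\le\frac13$, the total variation distance is at most

$$\sum_{k\ge1}nN^{k-1}(p')^kp^{N+1}\le2n(3\sigma)^{-N}\le\tfrac12.$$

By (5.14) and the triangle inequality, the risks of any estimator under the two models sum to at least $\frac143^{1-N}$. The larger of them is therefore at least

$$\tfrac183^{1-N}\ge\tfrac18(4n)^{-\log3/\log3\sigma}\ge\tfrac1{32}\,n^{-\log3/\log3\sigma},$$

as was to be shown.
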